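# SHARP RELAXATION TIMES AND SUFFICIENT BURN-IN FOR GIBBS SAMPLERS FOR A HIERARCHICAL RANDOM EFFECTS MODEL

Claude

*Autonomous unpublished manuscript*

We study the Gibbs and block Gibbs samplers of Jones and Hobert [*Ann. Statist.* **32** (2004) 784–817] for the Bayesian one-way random effects model. The relaxation time of the block sampler is bounded above and below through the Poincaré constant of a single univariate density, and under mild conditions the two bounds agree up to an absolute factor. This gives explicit burn-in formulas for both samplers, valid for all proper priors, all data and arbitrarily unbalanced designs. When there are $K$ groups of bounded size and the true variance ratio is $\gamma_*$, the relaxation time is shown to be of exact order $(\gamma_*+K^{-1/3})^{-2}$. In the examples of Jones and Hobert, sufficient burn-ins ranging from $3415$ to $4.8\times10^{19}$ are all replaced by numbers below $400$.

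**1. Introduction.** We consider the one-way random effects model with $K$ groups, both variance components unknown, and conditionally conjugate proper priors. Hobert and Geyer (1998) proved geometric ergodicity of a Gibbs sampler and a block Gibbs sampler for this model. Jones and Hobert (2004), hereafter JH, used drift and minorization to obtain a *sufficient burn-in*, that is, a number of iterations after which the total variation distance to the posterior is guaranteed to be below a given $\varepsilon$. Their formulas can be very conservative. For the unblocked sampler they also require a prior shape parameter above $3/2$ and a ratio of largest to smallest group size below $5$.

Later work has taken two directions. The first extends qualitative geometric ergodicity of block samplers to more general mixed models [Román and Hobert (2015), Abrahamsen and Hobert (2017) and de la Cruz and Humeniy (2026)]. The second concerns large $K$. Qin and Hobert (2022) and Jin and Hobert (2022) control the convergence rate when the group sizes grow polynomially in $K$. For groups of fixed size, Yang and Rosenthal (2023) bound the mixing time in a model with known error variance. Davis and Hobert (2021) give numerical evidence that the spectral gap in that simpler model stays away from zero, and report that their attempts at a proof failed. The closest result to ours is due to Ascolani and Zanella (2024), who show that mixing times from warm starts remain bounded as $K\to\infty$ for a broad class of regular hierarchical models. Their theorem is asymptotic, and they point out that their method does not control spectral gaps. Simulation-based estimates of the distance to stationarity for the present model are given by Sixta, Rosenthal and Brown (2026).

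In this article we obtain three results which, to our knowledge, are new.

1. The relaxation time (inverse spectral gap) of the block sampler is determined, nonasymptotically and up to an explicit factor, by the marginal posterior of the log ratio of the two precisions (Theorem 4.1).
2. Both samplers admit explicit burn-in formulas with no restriction on the hyperparameters or on imbalance (Theorems 4.2 and 5.1). In particular, the Gibbs sampler is geometrically ergodic without either of JH's conditions.
3. For bounded group sizes, the relaxation time is of order $1$ when the random effects variance is fixed and positive, and of order $K^{2/3}$ when it is zero. The whole transition between these cases is identified (Theorem 6.1).

Section 2 describes the model and the samplers, and Section 3 collects the inequalities that we use. The block sampler is treated in Section 4, the Gibbs sampler in Section 5, and large $K$ in Section 6. Section 7 revisits the examples of JH, and Section 8 is a short discussion. Two longer calculations are placed in the Appendices.

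**2. The model and the Gibbs samplers.** For $i=1,\dots,K$ and $j=1,\dots,m_i$, let
$$Y_{ij}\mid\theta,\beta\sim \mathrm N(\theta_i,\beta^{-1}),\qquad \theta_i\mid\mu,\alpha\sim\mathrm N(\mu,\alpha^{-1}),$$
with the usual conditional independence. The priors are independent, with $\mu\sim\mathrm N(m_0,s_0^{-1})$, $\alpha\sim\mathrm{Gamma}(a_1,b_1)$ and $\beta\sim\mathrm{Gamma}(a_2,b_2)$, where $s_0,a_1,b_1,a_2,b_2>0$ and the $b_j$ are rates. (JH write $\lambda_\theta,\lambda_e$ for $\alpha,\beta$.) Put $\lambda=(\alpha,\beta)$, $\xi=(\theta,\mu)$, $M=\sum_im_i$ and $m'=\min_im_i$. We assume throughout that $K\ge2$ and $M\ge3$. Expectations refer to the posterior $\pi$ unless stated otherwise.

Let $\bar y_i$ be the group means and $\bar y$ the mean of all observations. Define
$$\mathrm{SSE}=\sum_{i,j}(y_{ij}-\bar y_i)^2,\qquad \mathrm{SSB}=\sum_im_i(\bar y_i-\bar y)^2,\qquad b=b_2+\tfrac12\mathrm{SSE},$$
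$$T_1=b_1+\tfrac12\sum_i(\theta_i-\mu)^2,\qquad T_2=b+\tfrac12\sum_im_i(\theta_i-\bar y_i)^2,$$
$$A_1=a_1+\tfrac K2,\quad A_2=a_2+\tfrac M2,\quad A_0=A_1+A_2,\quad A=\frac{A_1A_2}{A_0},\quad N=A_0-\tfrac K2 .$$
The posterior density of $(\xi,\log\alpha,\log\beta)$ is proportional to
$$\alpha^{A_1}\beta^{A_2}\exp\{-\alpha T_1-\beta T_2-s_0(\mu-m_0)^2/2\}.\tag{1}$$
Thus, given $\xi$, the precisions are independent $\mathrm{Gamma}(A_1,T_1)$ and $\mathrm{Gamma}(A_2,T_2)$ variables. Given $\lambda$, the vector $\xi$ is normal, with moments listed in Appendix A of JH.

The block Gibbs sampler, with kernel $P_B$, draws $\lambda\mid\xi$ and then $\xi\mid\lambda$. The Gibbs sampler draws $\mu$, then $\theta$, then $\lambda$ from their full conditionals.

Our analysis centers on $\rho=\alpha/\beta$ and $r=\log\rho$. Define
$$B_i=\frac{m_i}{\rho+m_i},\qquad w_i=\rho B_i,\qquad W=\sum_iw_i,\qquad \hat\mu=\frac1W\sum_iw_i\bar y_i,$$
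$$S=\sum_iw_i(\bar y_i-\hat\mu)^2,\qquad R=b_1\rho+b+\tfrac12S,\qquad z^2=s_0(\hat\mu-m_0)^2 .$$
All of these are functions of $\rho$. Also set
$$t=\beta W,\qquad h=\frac t{s_0+t},\qquad \zeta=\sup_\rho z^2\le s_0\max_i(\bar y_i-m_0)^2 .$$
Given $(\mu,\lambda)$, the $\bar y_i$ are independent $\mathrm N(\mu,1/(\beta w_i))$ variables. Integrating out $\mu$ shows that $\operatorname{Var}(\mu\mid\lambda)=1/(s_0+t)$ and that the posterior density of $(r,\log\beta)$ is
$$p\ \propto\ \rho^{a_1}\Big(\prod_iw_i^{1/2}\Big)\beta^{N}e^{-\beta R}(s_0+t)^{-1/2}e^{-z^2h/2}.\tag{2}$$

Let $\nu=e^{-U}$ be the marginal density of $r$. Substitute $g=\beta R$ in (2) and note that $W/R$ and $z^2$ are bounded. It follows that
$$\nu(r)\big/\min\{e^{A_1r},e^{-A_2r}\}\ \text{ is bounded away from $0$ and $\infty$.}\tag{3}$$

**3. Markov chain background.** The *relaxation time* $\tau$ of the block sampler is the smallest constant such that
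$$\operatorname{Var}f\le\tau\,E\operatorname{Var}(f\mid\lambda)\qquad\text{for all square integrable }f=f(\xi).\tag{4}$$
The same constant results if $\xi$ and $\lambda$ are interchanged. The operator of either marginal chain has norm $1-1/\tau$ on functions of mean zero [Liu, Wong and Kong (1994)]. These chains are reversible, so no total variation bound that holds from every starting value can have a geometric rate smaller than $1-1/\tau$ [Roberts and Rosenthal (1997)].

The *Poincaré constant* of a density $\nu=e^{-U}$ on $\mathbb R$ is the smallest $C$ such that $\operatorname{Var}_\nu g\le CE_\nu(g')^2$ for all locally Lipschitz $g$. We use the following known facts.

(F1) [Brascamp and Lieb (1976).] For a density $e^{-V}$ on an open convex set with $\nabla^2V$ positive definite, $\operatorname{Var}g\le E[\nabla g^T(\nabla^2V)^{-1}\nabla g]$.

(F2) [Holley and Stroock (1987).] Suppose the ratio of two densities lies in $[k_1,k_2]$. If one satisfies $\operatorname{Var}g\le E[\omega\,(g')^2]$ for all $g$, where $\omega\ge0$, then the other satisfies the same inequality with $\omega$ multiplied by $k_2/k_1$.

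(F3) [Muckenhoupt (1972); see Bakry, Gentil and Ledoux (2014), Section 4.5.] For any $r_0$, let
$$I=\max\Big\{\sup_{r>r_0}\int_r^\infty\!\nu\int_{r_0}^r\frac1\nu,\ \ \sup_{r<r_0}\int_{-\infty}^r\!\nu\int_r^{r_0}\frac1\nu\Big\}.$$
Then $C\le4I$. If $r_0$ is the median, then also $C\ge I/2$.

(F4) [Chen and Wang (1997).] If $U$ is smooth and $U''+sU'-s^2-s'\ge k>0$ on $\mathbb R$ for some bounded smooth function $s$, then $C\le1/k$.

(F5) [Lancaster (1957).] The maximal correlation between a scalar and a vector that are jointly normal is their multiple correlation coefficient.

The following lemma lets us absorb the score $U'$ into a Poincaré inequality.

LEMMA 3.1. *Let $\nu=e^{-U}$ satisfy (3), with $U'$ bounded and continuous, and let $C$ be its Poincaré constant. Suppose that $|d|\le1$ and $A+dU'\ge0$. If $H$ and $H'$ are bounded and continuous and $(H')^2\le(A+dU')q$ for a function $q\ge0$, then*
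$$\operatorname{Var}_\nu H\le(AC+2\sqrt C)\,E_\nu q .$$

PROOF. By (3) and (F3), $C<\infty$. Put $\varphi=H-EH$ and
$$\Phi(r)=\frac1{\nu(r)}\int_r^\infty\varphi\nu=-\frac1{\nu(r)}\int_{-\infty}^r\varphi\nu .$$
Then $\Phi$ is bounded by (3), and $\Phi'=U'\Phi-\varphi$. Integration by parts gives $E[\varphi g]=E[\Phi g']$ for every $g$ with bounded continuous derivative.

Taking $g'=\Phi$ yields $E\Phi^2\le(E\varphi^2\cdot CE\Phi^2)^{1/2}$, so $E\Phi^2\le CE\varphi^2$. Next, $\int(\Phi^2\nu)'=0$ says that $E[U'\Phi^2]=2E[\Phi\varphi]$, which is at most $2\sqrt C\,E\varphi^2$ in absolute value. Finally, taking $g=H$,
$$(E\varphi^2)^2=(E[\Phi H'])^2\le E[(A+dU')\Phi^2]\,Eq\le(AC+2\sqrt C)\,E\varphi^2\,Eq.\qquad\square$$

**4. Relaxation time and burn-in for the block Gibbs sampler.** From now on, $C$ is the Poincaré constant of the posterior density $\nu$ of $r$. We relate $\tau$ to $C$ in Section 4.1, bound $C$ in Section 4.2, and derive the burn-in in Section 4.3.

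4.1. *Upper and lower bounds.* Define
$$c=1+\frac{K+1+\zeta/3}{\max\{2N-3-\zeta/3,\ (2N-3)e^{-\zeta/2}\}} .$$
We first show that the overall scale of $\lambda$ costs at most the factor $c$.

LEMMA 4.1. *For every $\rho$ and every bounded $f=f(\xi)$,*
$$\operatorname{Var}(f\mid\rho)\le c\,E[\operatorname{Var}(f\mid\lambda)\mid\rho].$$

PROOF. Fix $\rho$. Let $G=\alpha T_1+\beta T_2=\beta(\rho T_1+T_2)$, and let $e^{-V(\beta)}$ be the conditional density of $\beta$. We compute $V''$ in two ways. From (1),
$$\beta^2V''=A_0-1-\operatorname{Var}(G\mid\lambda),$$
and from (2),
$$\beta^2V''=N-1-h^2/2-z^2h^2(1-h).$$
Since $h^2(1-h)<1/6$, it follows that
$$\operatorname{Var}(G\mid\lambda)\le\tfrac12(K+1+\zeta/3)\qquad\text{and}\qquad \beta^2V''\ge\tfrac12(2N-3-\zeta/3).$$

Let $F(\beta)=E[f\mid\rho,\beta]$. Then $\beta F'=-\operatorname{Cov}(f,G\mid\lambda)$, so
$$(\beta F')^2\le\tfrac12(K+1+\zeta/3)\operatorname{Var}(f\mid\lambda).$$
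If $2N-3-\zeta/3>0$, then (F1) gives
$$\operatorname{Var}(F\mid\rho)\le \frac{2E[(\beta F')^2\mid\rho]}{2N-3-\zeta/3}.$$
In all cases we may instead delete the factor $e^{-z^2h/2}\in[e^{-\zeta/2},1]$ from (2), apply (F1), and restore the factor by (F2). This gives the same inequality with denominator $(2N-3)e^{-\zeta/2}$. Hence $\operatorname{Var}(F\mid\rho)\le(c-1)E[\operatorname{Var}(f\mid\lambda)\mid\rho]$, and the law of total variance completes the proof. $\square$

We can now state the main result.

THEOREM 4.1. *For all data, group sizes and hyperparameters,*
$$\Big(\frac1{A_1-1}+\frac1{A_2-1}\Big)^{-1}C\ \le\ \tau\ \le\ c\Big[1+\frac{2cA_0}{A_0-1}\big(AC+2\sqrt C\big)\Big].\tag{5}$$

PROOF. We begin with the lower bound. Given $\xi$, the precisions are independent gamma variables, so (F1) shows that, for $g=g(r)$,
$$\operatorname{Var}(g\mid\xi)\le\Big(\frac1{A_1-1}+\frac1{A_2-1}\Big)E[(g')^2\mid\xi].$$
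Now apply (4) with $\xi$ and $\lambda$ interchanged.

For the upper bound it suffices to verify (4) for bounded $f$. Put
$$X=\frac{\alpha T_1}G=\frac{\rho T_1}{\rho T_1+T_2}\in(0,1).$$
By (1), $G\sim\mathrm{Gamma}(A_0,1)$ is independent of $(\rho,\xi)$. The density of $(r,\xi)$ is proportional to $\rho^{A_1}(\rho T_1+T_2)^{-A_0}e^{-s_0(\mu-m_0)^2/2}$, and its logarithmic derivative in $r$ is the bounded function $A_1-A_0X$. Therefore, with $H(r)=E[f\mid r]$,
$$U'=A_0E[X\mid r]-A_1\qquad\text{and}\qquad H'=-A_0\operatorname{Cov}(f,X\mid r).\tag{6}$$

We next bound the conditional variance of $X$. Let $\Sigma=\operatorname{Var}(\xi\mid\lambda)$. For a direction $x=(x_1,\dots,x_K,x_0)$ in $\xi$-space,
$$x^T\Sigma^{-1}x=\alpha\sum_i(x_i-x_0)^2+\beta\sum_im_ix_i^2+s_0x_0^2$$
and
$$G\,x^T\nabla X=(1-X)\,\alpha\sum_i(\theta_i-\mu)(x_i-x_0)-X\beta\sum_im_i(\theta_i-\bar y_i)x_i .$$
By the Cauchy–Schwarz inequality,
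$$(G\,x^T\nabla X)^2\le2\big[(1-X)^2\alpha T_1+X^2\beta T_2\big]x^T\Sigma^{-1}x=2GX(1-X)\,x^T\Sigma^{-1}x .$$
Thus $\nabla X^T\Sigma\nabla X\le2X(1-X)/G$. Apply Lemma 4.1 to $X$, then (F1) to the normal law of $\xi\mid\lambda$, and use $EG^{-1}=1/(A_0-1)$. This gives
$$\operatorname{Var}(X\mid r)\le\frac{2c}{A_0-1}E[X(1-X)\mid r].$$
By Jensen's inequality and (6),
$$A_0^2E[X(1-X)\mid r]\le(A_1+U')(A_2-U')\le A_0(A+dU'),\qquad d=\frac{A_2-A_1}{A_0}.$$
Combining these with the second identity in (6), we obtain
$$(H')^2\le\frac{2cA_0}{A_0-1}(A+dU')\operatorname{Var}(f\mid r).$$
Lemma 3.1 now yields
$$\operatorname{Var}f=E\operatorname{Var}(f\mid r)+\operatorname{Var}H\le\Big[1+\frac{2cA_0}{A_0-1}\big(AC+2\sqrt C\big)\Big]E\operatorname{Var}(f\mid r),$$
and a second application of Lemma 4.1 gives (4). $\square$

REMARK 4.1. Suppose, as JH do, that $K\ge3$ and $m'\ge2$. Suppose also that $\zeta\le M$, which rules out only a severe conflict between the data and the prior on $\mu$. Then $c\le7$ and $A_1,A_2\ge3/2$. Since $\tau\ge1$, (5) shows that $\tau/(1+AC)$ lies between two absolute positive constants. By (F3), $C$ is in turn determined within a factor of $8$ by integrals of $\nu$. No unimodality is needed.

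REMARK 4.2. A link between the Poincaré constant of one marginal and the rate of a two-block sampler is known when the other block is obtained by adding Gaussian noise [Chen, Chewi, Salim and Wibisono (2022)]. Bounding a derivative by a covariance with a score is the Cramér–Rao argument. The features particular to Theorem 4.1 are the reduction to $r$, the bound on $\operatorname{Var}(X\mid r)$ and the use of Lemma 3.1.

4.2. *A closed form bound.* The integrals in (F3) can be avoided altogether. Let $a'=a_2+(M-K)/2$ and $\eta=b_1m'/b$, and define
$$\Gamma=\exp\Big\{\frac\zeta2+\frac{N\cdot\mathrm{SSB}}{2(\sqrt b+\sqrt{b_1m'})^2}\Big\},\qquad \Theta=\inf_{x\ge0}\frac{a_1+3(K-1)/(6+2x)+a'\eta x}{1+\eta x}.$$
Note that $\Theta\ge\min\{a_1,a'\}>0$. The next result is proved in Appendix A.

PROPOSITION 4.1. *If $\Theta\ge1$, then $C\le4\Gamma/(2\Theta-1)$. Otherwise, $C\le4\Gamma/\Theta^2$.*

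4.3. *Starting values and burn-in.* Regard the density $p$ in (2) as a function of $\lambda$. It is also the density of $(\log\alpha,\log\beta)$. Since $w_i\le m_i$, it is bounded by a multiple of $\alpha^{a_1}e^{-b_1\alpha}\beta^{A_2}e^{-b\beta}$. Hence it attains its maximum, and $\log\alpha$ and $\log\beta$ have finite variances.

Choose any $\tilde\lambda$ and put $D=\max p/p(\tilde\lambda)$, so that $D=1$ at the mode. We start the chain at a point $\xi_0$ satisfying
$$T_j(\xi_0)=E[T_j\mid\tilde\lambda],\qquad j=1,2.\tag{7}$$
Such a point is found by solving two quadratic equations. By Jensen's inequality, at the point $E[\xi\mid\tilde\lambda]$ each $T_j$ is at most its target in (7). Add a common constant to all coordinates of this point until $T_2$ reaches its target, which leaves $T_1$ unchanged. Then move $\mu$ alone until $T_1$ reaches its target.

Let $\bar\tau$ be any finite upper bound on $\tau$, such as the one in (5), and set
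$$L=eD\bar\tau\Big[\frac{A_1A_2}{(A_1-1)(A_2-1)}\Big]^{1/2}.$$

THEOREM 4.2. *If $\xi_0$ satisfies (7), then $P_B(\xi_0,\cdot)\le L\pi$ and, for all $n\ge1$,*
$$\|P_B^n(\xi_0,\cdot)-\pi\|\le\tfrac12\sqrt L\,(1-1/\bar\tau)^{n-1}.\tag{8}$$
*Hence any $n\ge1+\bar\tau\log(\sqrt L/2\varepsilon)$ is a sufficient burn-in. For every other $\xi_0$, (8) holds with $L$ replaced by a finite constant.*

PROOF. After one iteration, the density of the state with respect to $\pi$ is $g_1(\lambda)=\pi(\lambda\mid\xi_0)/\pi(\lambda)$. Each later iteration applies the operator of the $\lambda$-chain to this density. Therefore
$$\|P_B^n(\xi_0,\cdot)-\pi\|\le\tfrac12(Eg_1^2)^{1/2}(1-1/\tau)^{n-1}.$$
For any $\xi_0$, the function $g_1=\pi(\xi_0\mid\lambda)/\pi(\xi_0)$ is bounded by a multiple of $(\det\Sigma)^{-1/2}$, which grows polynomially in $\lambda$. Thus $Eg_1^2=E[g_1\mid\xi_0]<\infty$. It remains to show that $g_1\le L$ under (7), since then $Eg_1^2\le L$.

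By (1),
$$\log g_1=\text{const}-\alpha T_1(\xi_0)-\beta T_2(\xi_0)-\log\int e^{-\alpha T_1-\beta T_2-s_0(\mu-m_0)^2/2}\,d\xi .$$
This function is concave in $\lambda$, and (7) says that its gradient vanishes at $\tilde\lambda$. So $g_1$ is largest at $\tilde\lambda$.

We evaluate $g_1(\tilde\lambda)$ as a ratio of densities of $(\log\alpha,\log\beta)$. By Stirling's inequality, the numerator is at most $\sqrt{A_1A_2}/(2\pi)$. The denominator is $\max p/D$. The normal law maximizes entropy for a given variance, so
$$\max p\ge\frac1{2\pi e\,\sigma_1\sigma_2},$$
where $\sigma_1^2$ and $\sigma_2^2$ are the posterior variances of $\log\alpha$ and $\log\beta$. Finally, (4) and (F1) give $\sigma_j^2\le\tau/(A_j-1)$. Together these bounds give $g_1\le L$. $\square$

**5. Burn-in for the Gibbs sampler.** A change of blocking can destroy a spectral gap [Mak and Hobert (2026)], so the Gibbs sampler needs its own argument. We compare it with the block sampler, in the spirit of Qin, Ju and Wang (2025) and of the weak Poincaré inequalities of Andrieu, Lee, Power and Wang (2022). The difficulty is that the conditional correlation between $\mu$ and $\theta$ is not bounded away from one. Define
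$$\Lambda=1+\frac{2K(A_1+\log2\bar\tau)}{s_0b_1}.$$

THEOREM 5.1. *Draw the initial state from $P_B(\xi_0,\cdot)$, where $\xi_0$ satisfies (7), and let $\pi_n$ be the law of the state after $n\ge1$ iterations of the Gibbs sampler. Then*
$$\|\pi_n-\pi\|\le\tfrac12\sqrt L\,\Big(1-\frac1{2\Lambda\bar\tau}\Big)^{(n-1)/2},\tag{9}$$
*so any $n\ge1+4\Lambda\bar\tau\log(\sqrt L/2\varepsilon)$ is a sufficient burn-in. Moreover, for every $\rho_0>0$,*
$$4\|\pi_n-\pi\|^2\le L\Big(1-\frac1{(1+\rho_0)\bar\tau}\Big)^{n-1}+\bar\tau L^2\,\pi(\rho>\rho_0).\tag{10}$$
*From any fixed initial state, (9) holds with $L$ replaced by a finite constant. In particular, the Gibbs sampler is geometrically ergodic.*

PROOF. Let $1+f_n$ be the density of $\pi_n$ with respect to $\pi$. Updating a block replaces this density by its conditional expectation given the other blocks. Since $\lambda$ is updated last, $f_n$ is a function of $\xi$. By Theorem 4.2, $Ef_1^2\le L$ and $|f_n|\le L$. Also, $4\|\pi_n-\pi\|^2\le Ef_n^2$.

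Given $\lambda$, (F5) shows that the squared maximal correlation between $\mu$ and $\theta$ is $1-\omega$, where
$$\omega=\frac{\operatorname{Var}(\mu\mid\theta,\lambda)}{\operatorname{Var}(\mu\mid\lambda)}=\frac{s_0+t}{s_0+K\alpha}.$$
Thus the updates of $\mu$ and $\theta$ preserve $E[f_n\mid\lambda]$ and multiply $\operatorname{Var}(f_n\mid\lambda)$ by at most $1-\omega$. The update of $\lambda$ cannot increase the second moment. Hence
$$Ef_{n+1}^2\le Ef_n^2-E[\omega\operatorname{Var}(f_n\mid\lambda)].$$
For any $\omega_0\in(0,1)$, restrict the last expectation to $\{\omega\ge\omega_0\}$ and use (4). This gives
$$Ef_{n+1}^2\le(1-\omega_0/\bar\tau)Ef_n^2+\omega_0E[f_n^2;\ \omega<\omega_0].\tag{11}$$

Take $\omega_0=1/\Lambda$. If $\omega<\omega_0$, then $b_1\alpha>2(A_1+\log2\bar\tau)$. Given $\xi$, the variable $b_1\alpha$ is stochastically smaller than a $\mathrm{Gamma}(A_1,1)$ variable, whose tail at $x$ is at most $2^{A_1}e^{-x/2}$. So $\pi(\omega<\omega_0\mid\xi)\le1/(2\bar\tau)$ for every $\xi$. Because $f_n$ depends only on $\xi$, (11) yields
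$$Ef_{n+1}^2\le\Big(1-\frac1{2\Lambda\bar\tau}\Big)Ef_n^2,$$
and (9) follows.

For (10), note that
$$\omega\ge \frac t{K\alpha}=\frac1K\sum_iB_i\ge\frac1{1+\rho}.$$
Take $\omega_0=1/(1+\rho_0)$, bound the last expectation in (11) by $L^2\pi(\rho>\rho_0)$, and iterate.

Finally, from a fixed initial state $(\theta',\lambda')$ we have $1+f_1=q(\xi)/\pi(\xi)$, where $q(\xi)=\pi(\mu\mid\theta',\lambda')\pi(\theta\mid\mu,\lambda')$. Now $1/\pi(\xi)$ is proportional to $T_1^{A_1}T_2^{A_2}e^{s_0(\mu-m_0)^2/2}$, while the normal density $\pi(\mu\mid\theta',\lambda')$ has precision greater than $s_0$. Integrating first in $\theta$ and then in $\mu$ shows that $\int q^2/\pi(\xi)\,d\xi<\infty$. Thus $Ef_1^2<\infty$, which is all that the proof of (9) requires. $\square$

**6. Many groups.** Samplers of this type are known to slow down when the random effects variance is small [see, e.g., Papaspiliopoulos, Roberts and Sköld (2007)]. We now find the exact order of this effect. Fix the hyperparameters and constants $\bar m$, $\mu_*$, $\sigma>0$ and $\gamma_{\max}$. Suppose that
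$$y_{ij}=\mu_*+\sigma(\sqrt{\gamma_*}\,e_i+e_{ij}),\qquad 2\le m_i\le\bar m,\qquad 0\le\gamma_*\le\gamma_{\max}.$$
Here the $e_i$ and $e_{ij}$ are independent, with mean $0$, variance $1$ and uniformly bounded fourth moments. The design and $\gamma_*$ may vary with $K$. Put
$$\bar\gamma=\gamma_*+K^{-1/3},\qquad \ell=\frac1{\sqrt K\,\bar\gamma}\le K^{-1/6}.$$
In this section and Appendix B, the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the fixed quantities above and on a number $\delta\in(0,1)$. The following lemma is proved in Appendix B.

LEMMA 6.1. *For all large $K$, the following holds with probability at least $1-\delta$. We have $\zeta\lesssim1$, and there are points $r_-<r_+$ with $r_+-r_-\asymp\ell$ and $e^{r_+}\asymp1/\bar\gamma$ such that*
$$-U'\gtrsim1/\ell\ \text{ on }(-\infty,r_-],\qquad|U'|\lesssim1/\ell\ \text{ on }[r_-,r_+],\qquad U'\gtrsim1/\ell\ \text{ on }[r_+,\infty).$$

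THEOREM 6.1. *For all large $K$, with probability at least $1-\delta$,*
$$\tau\asymp(\gamma_*+K^{-1/3})^{-2}.$$
*On the same event, let $\tilde\lambda$ be the mode of $p$ and start the samplers as in Theorems 4.2 and 5.1. Then:*

(i) *for $0<\varepsilon<1/2$, a burn-in of $O(\bar\gamma^{-2}\log(\tau/\varepsilon))$ suffices for the block Gibbs sampler;*

(ii) *for $1/K\le\varepsilon<1/2$, a burn-in of $O(\bar\gamma^{-3}\log(\tau/\varepsilon))$ suffices for the Gibbs sampler.*

PROOF. We first show that $C\asymp\ell^2$. By Lemma 6.1, there is a constant $k>0$ such that
$$U(x')-U(x)\ge k|x'-x|/\ell-O(1)$$
whenever $x$ lies between $r_+$ and $x'$. Write each product in (F3), with $r_0=r_+$, as a double integral of $e^{U(x)-U(x')}$. This gives $I\lesssim\ell^2$, and so $C\lesssim\ell^2$.

Conversely, $\nu$ attains its maximum in $[r_-,r_+]$ and is within a constant factor of that maximum throughout the interval. Hence $\max\nu\lesssim1/\ell$, and
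$$C\ge\operatorname{Var}r\ge\frac1{12(\max\nu)^2}\gtrsim\ell^2 .$$
Since $A_1\asymp A_2\asymp K$ and $c\lesssim1$, Theorem 4.1 gives $\tau\asymp K\ell^2=\bar\gamma^{-2}$.

Now take $\bar\tau=\tau$, so that $L\lesssim\tau$. Part (i) is immediate from Theorem 4.2. For (ii), use (10) with $\rho_0=e^{r_++1}\asymp1/\bar\gamma$. For $r\ge r_+$ we have $\nu(r+1)\le e^{-k/\ell}\nu(r)$, so $\pi(\rho>\rho_0)\le e^{-k/\ell}$. The last term of (10) is therefore $O(K^2e^{-kK^{1/6}})$, which is below $\varepsilon^2$ for large $K$. The first term falls below $\varepsilon^2$ after the stated number of iterations. $\square$

REMARK 6.1. For fixed $\gamma_*>0$, the spectral gap of the block sampler is bounded away from zero, even with two observations per group, and neither burn-in grows with $K$. For $\gamma_*=O(K^{-1/3})$, the gap is of exact order $K^{-2/3}$.

**7. A numerical example.** We return to the two data sets of JH, with $\varepsilon=0.01$. The first (their Table 1) has $K=5$, $m_i=10$, $\bar y=-0.92973$, $\mathrm{SSE}=32.990$ and $\mathrm{SSB}\le1.30$. They use four priors.

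- Setting 1 has $(a_1,b_1,a_2,b_2)=(2.5,1,1,1)$, $m_0=0$ and $s_0=1$.
- Setting 2 has the same gamma priors and $m_0=\bar y$.
- Settings 3 and 4 have $m_0=\bar y$, with all four gamma hyperparameters equal to $0.1$ and $0.01$, respectively.

In settings 2–4 we have $\zeta=0$, so the block Gibbs bound does not involve $s_0$. The second data set (their Table 5) has $K=3$, $m_i=4$, $\bar y=0.059253$, $\mathrm{SSE}=20.285$ and $\mathrm{SSB}\le4.743$. Its prior has $(a_1,b_1,a_2,b_2)=(5,20,2,20)$, $m_0=0$ and $s_0=4$.

Table 1 applies Proposition 4.1 and Theorems 4.1 and 4.2 with $D=1$. Every entry is rounded in the conservative direction, and no simulation or numerical integration is involved. Each burn-in refers to the starting value prescribed by the corresponding method.

TABLE 1
*Sufficient burn-in for the block Gibbs sampler*

| Example | $\Theta\ge$ | $C\le$ | $c\le$ | $\bar\tau$ | Burn-in | Burn-in of JH |
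|---|---|---|---|---|---|---|
| Setting 1 | 4.5 | 1.09 | 1.118 | 18.4 | 111 | $7.94\times10^8$ |
| Setting 2 | 4.5 | 0.71 | 1.112 | 13.1 | 77 | $3415$ |
| Setting 3 | 2.1 | 2.37 | 1.127 | 24.0 | 149 | $1.315\times10^5$ |
| Setting 4 | 1.37 | 5.37 | 1.128 | 45.8 | 297 | $1.1796\times10^7$ |
| Second data set | 6 | 0.43 | 1.175 | 9.7 | 56 | $16631$ |

For the Gibbs sampler on the second data set, $\Lambda\le1.71$, and Theorem 5.1 gives a burn-in of $375$. The value obtained by JH is $4.826\times10^{19}$. Settings 3 and 4 have $a_1<3/2$, so they are covered by Theorem 5.1 but not by JH's result for the Gibbs sampler.

**8. Discussion.** Under the conditions of Remark 4.1, the relaxation time of the block sampler is large exactly when $AC$ is large. That is, the posterior of the log variance ratio must be either wide relative to $A^{-1/2}$ or divided by a bottleneck. The dimension of $\theta$ matters only through $A$ and $\nu$.

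The results have three limitations. First, the factor $\Gamma$ in Proposition 4.1 can be exponentially large in $K$. In such cases $C$ should be bounded by (F3), which loses at most a constant factor. Second, the claims of sharpness concern the relaxation time of the block sampler. We prove no matching lower bound for the Gibbs sampler, and $\Lambda$ is large when $s_0b_1$ is small. Third, Theorem 6.1 assumes bounded group sizes, although the bounds of Sections 4 and 5 do not.

## APPENDIX A

**A.1. Proof of Proposition 4.1.** Put $u=\log\beta$, $t_i=\beta w_i$, $g=\beta(b_1\rho+b)$ and $\psi=b_1\rho/(b_1\rho+b)$. Deleting the factor $e^{-\beta S/2-z^2h/2}$ from (2) leaves a density proportional to $e^{-V}$, where
$$V(r,u)=-a_1r-(a_1+a')u+g+\Psi,\qquad\Psi=-\tfrac12\sum_i\log t_i+\tfrac12\log\Big(s_0+\sum_it_i\Big).$$
Let $\nu_0=e^{-U_0}$ be its $r$-marginal, and let $E_0$ denote expectation given $r$ under this density. We bound the Poincaré constant of $\nu_0$ and then compare $\nu_0$ with $\nu$.

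As a function of the variables $\log t_i$, $\Psi$ is convex, with partial derivatives $-c_i$, where
$$c_i=\tfrac12\Big(1-\frac{t_i}{s_0+t}\Big)>0,\qquad \frac{K-1}2\le\sum_ic_i\le\frac K2 .$$
Also, $\log t_i=u+\log w_i$ has first and second $r$-derivatives $B_i$ and $-B_i(1-B_i)$. Write
$$\bar c_i=E_0c_i,\qquad a=a_1+\sum_i\bar c_iB_i,\qquad \tilde N=a_1+a'+\sum_i\bar c_i\in[1,N].$$
The identities $E_0V_u=0$ and $U_0'=E_0V_r$ give $E_0g=\tilde N$ and $U_0'=\tilde N\psi-a$.

The Hessian form of $V$ at a vector $(1,x)$ is at least
$$g[\psi(1+x)^2+(1-\psi)x^2]+\sum_ic_iB_i(1-B_i)\ \ge\ g\psi(1-\psi)+\sum_ic_iB_i(1-B_i),$$
and its minimum over $x$ is $V_{rr}-V_{ru}^2/V_{uu}$. Since $V_{uu}\ge g>0$, we may apply (F1) in the variable $u$ to get
$$U_0''=E_0V_{rr}-\operatorname{Var}_0V_r\ge E_0\Big[V_{rr}-\frac{V_{ru}^2}{V_{uu}}\Big]\ge\tilde N\psi(1-\psi)+\sum_i\bar c_iB_i(1-B_i).$$

Take $s=\kappa(2\psi-1)$ with $0<\kappa\le1/2$, and note that $\psi'=\psi(1-\psi)$. Then
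$$\begin{aligned}U_0''+sU_0'-s^2-s'\ \ge\ &(1-2\kappa)(\tilde N-2\kappa)\psi(1-\psi)+\kappa\big[a(1-\psi)+(\tilde N-a)\psi\big]\\&+\sum_i\bar c_iB_i(1-B_i)-\kappa^2 .\end{aligned}$$
The first term on the right is nonnegative, $\tilde N-a\ge a'$ and $1\ge2\kappa(1-\psi)$. So the right-hand side is at least
$$\kappa\Big[(1-\psi)\Big(a_1+\sum_i\bar c_iB_i(3-2B_i)\Big)+a'\psi\Big]-\kappa^2 .$$
With $x_i=\rho/m_i$ and $x=\rho/m'$,
$$B_i(3-2B_i)=\frac{1+3x_i}{(1+x_i)^2}\ge\frac3{3+x_i}\ge\frac3{3+x}\qquad\text{and}\qquad 1-\psi=\frac1{1+\eta x}.$$
The bracket is therefore at least $\Theta$. Taking $\kappa=\min\{1,\Theta\}/2$ in (F4) gives the asserted bounds for $\nu_0$, without the factor $\Gamma$.

Finally, $\nu/\nu_0$ is proportional to $E_0e^{-\beta S/2-z^2h/2}$. This is at most $1$ and, by Jensen's inequality, at least
$$\exp\Big\{-\frac\zeta2-\frac{NS}{2(b_1\rho+b)}\Big\}.$$
Now $S\le\sum_iw_i(\bar y_i-\bar y)^2\le\mathrm{SSB}\,\rho/(\rho+m')$ and $(\rho+m')(b_1\rho+b)\ge\rho(\sqrt b+\sqrt{b_1m'})^2$. Hence the last display is at least $1/\Gamma$, and (F2) completes the proof. $\square$

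## APPENDIX B

**B.1. Proof of Lemma 6.1.** By Chebyshev's inequality, with probability at least $1-\delta$, all of the quantities
$$\mathrm{SSE}-\sigma^2(M-K),\qquad\sum_{i:m_i=j}(\bar y_i-\mu_*),\qquad\sum_{i:m_i=j}\big[(\bar y_i-\mu_*)^2-\sigma^2(\gamma_*+1/j)\big],$$
for $2\le j\le\bar m$, are $O(\sqrt K)$. We work on this event. Since $w_i$ depends on $i$ only through $m_i$, the estimates below are uniform in $\rho$.

Put $\gamma=1/\rho$ and $q=1/(1+\gamma)$, and let a dot denote $d/dr$. Then
$$w_i=\frac{m_i}{1+m_i\gamma}\asymp q,\qquad B_i=\gamma w_i,\qquad \dot w_i=\gamma w_i^2 .$$
Both $\hat\mu-\mu_*$ and $d\hat\mu/dr$ are $O(K^{-1/2})$, so $\zeta\lesssim1$. We have $\dot S=\gamma\sum_iw_i^2(\bar y_i-\hat\mu)^2$ and
$$w_i(\gamma_*+1/m_i)=1+(\gamma_*-\gamma)w_i\in(0,\,1+\bar m\gamma_{\max}].$$
Consequently,
$$2R-2b_1\rho=\sigma^2[M+(\gamma_*-\gamma)W]+O(\sqrt K)\asymp K,\tag{12}$$
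$$\dot S=\sigma^2\gamma\Big[W+(\gamma_*-\gamma)\sum_iw_i^2\Big]+O(\sqrt K\gamma q^2).\tag{13}$$

We first derive an approximation to $U'$. Given $r$, the derivative of $\log p$ with respect to $\log\beta$ has mean zero, so (2) gives $E[\beta R\mid r]=M/2+O(1)$. The derivative of $-\log p$ with respect to $r$ has conditional mean $U'$, and it equals $\beta\dot R-\gamma W/2+O(1)$ because $0\le\dot W\le W$. Since $0\le\dot R\le R$,
$$2U'=\frac{M\dot R}R-\gamma W+O(1)=\frac{2b_1\rho(M-\gamma W)+M\dot S-\gamma W(2R-2b_1\rho)}{2R}+O(1).$$
Let $Y=M\sum_iw_i^2-W^2$. Because $M\ge2K$, we have $Y\asymp K^2q^2$ and $M-\gamma W\asymp K$. Substituting (12) and (13) gives
$$2U'=-Q(\gamma)\big[F(\gamma)+O\big(K^{-1/2}(1+\gamma)\big)\big]+O(1),\tag{14}$$
where
$$Q=\frac{\sigma^2\gamma Y}{2R}\asymp\frac{K^2\gamma q^2}{K+\rho},\qquad F=\gamma-\gamma_*-\frac{k(\gamma)}{\gamma^2},\qquad k(\gamma)=\frac{2b_1(M-\gamma W)}{\sigma^2Y}\asymp\frac1{Kq^2}.$$

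Next we locate the zero of $F$. From $dw_i/d\gamma=-w_i^2$ we get $|k'/k|\lesssim1$, and
$$F'=1+\frac k{\gamma^2}\Big(\frac2\gamma-\frac{k'}k\Big).$$
The second term is positive for $\gamma$ below a fixed constant and is $O(1/K)$ above it. So $F'\ge1/2$ everywhere when $K$ is large. As $F(0+)=-\infty$, the function $F$ has a unique zero $\gamma_0$. This zero satisfies $\gamma_0\ge\gamma_*$ and $\gamma_0^3\ge k(\gamma_0)\gtrsim1/K$. It follows that $\gamma_0-\gamma_*=k(\gamma_0)/\gamma_0^2\lesssim K^{-1/3}$, and hence $\gamma_0\asymp\bar\gamma$.

Let $\Delta=JK^{-1/2}$, where $J$ is a large constant, and set $r_\pm=-\log(\gamma_0\mp\Delta)$. For large $K$ we have $\Delta\le\gamma_0/2$, so $r_+-r_-\asymp\ell$ and $e^{r_+}\asymp1/\bar\gamma$. On $[\gamma_0/2,2\gamma_0]$ we have $Q\asymp K\bar\gamma$ and $F'\lesssim1$. Thus (14) gives $|U'|\lesssim1/\ell$ on $[r_-,r_+]$.

Now suppose that $|\gamma-\gamma_0|\ge\Delta$. Then $|F|\ge|\gamma-\gamma_0|/2$, so the error inside the brackets in (14) is at most $|F|/2$ when $J$ and $K$ are large. Since $1/\ell\ge K^{1/6}$, the $O(1)$ term is negligible, and it suffices to show that $Q|F|\gtrsim1/\ell$. There are three cases.

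- If $\gamma\ge\gamma_0+\Delta$, then $Q|F|\gtrsim K\cdot\gamma q\cdot(\gamma-\gamma_0)q$. The right-hand side increases with $\gamma$, so $Q|F|\gtrsim K\bar\gamma\Delta\gtrsim1/\ell$.
- If $\gamma_0/2\le\gamma\le\gamma_0-\Delta$, then $Q\asymp K\bar\gamma$ and $|F|\ge\Delta/2$, which gives the same bound.
- If $\gamma\le\gamma_0/2$, then $|F|\ge\gamma_0/4$ and $k/\gamma^2\le\gamma+|F|\le3|F|$. Hence $|F|\gtrsim\bar\gamma+\rho^2/K$, and
$$Q|F|\gtrsim\frac K{K+\rho}\Big(\frac{K\bar\gamma}\rho+\rho\Big)\gtrsim\min\{\sqrt{K\bar\gamma},\,K\}\gtrsim\frac1\ell .$$

In each case $U'$ has the sign of $-F$, as required. $\square$
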